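\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage{tikz}
\usetikzlibrary{cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The quiver for $\mathfrak{sl}_2\ltimes L(4)$]
{The quiver of $\mathfrak{sl}_2$-Harish-Chandra modules\\ for $\mathfrak{sl}_2\ltimes L(4)$: a short proof}
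\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mazorchuk and Mr{\dj}en on the
blocks, quivers and relations of a category of $\mathfrak{sl}_2$-Harish-Chandra modules for
$\mathfrak{sl}_2\ltimes L(4)$. The Cayley--Hamilton identity for one $3\times3$ matrix
reduces the problem to graded $\C[x,y]/(xy)$-modules with a symmetry exchanging $x$ and $y$.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

All vector spaces and algebras in this paper are complex. Put $\g:=\mathfrak{sl}_2$ and
write $L(n)$ for the simple $\g$-module of highest weight $n\in\Z_{\geq0}$. Our subject is
the conformal Galilei algebra
\[ \LL:=\g\ltimes L(4), \]
whose radical $\rr:=L(4)$ is abelian.

In \cite{MM20}, Mazorchuk and Mr{\dj}en introduced \emph{$\g$-Harish-Chandra modules}. For
$\LL$, they classified the simple ones with radical central character $(\mu^2,\mu^3)$,
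where $\mu\neq0$, see \cite[Theorem~67]{MM20}. In \cite[Theorem~24]{MM21} they determined the
blocks of the category $\F$ of all finitely generated $\g$-Harish-Chandra modules with this
character, together with their Gabriel quivers and relations. Their proof goes through highest
weight modules and Enright--Arkhipov completions. It also needs the earlier classification,
freeness of $\Sym(\rr)$ over its invariants, generating functions for symmetric powers, and a
rank computation for matrices attached to the Young lattice.

The present paper proves the same theorem, Theorem~\ref{thm:quiver} below, without any of these
ingredients. Let $H$ be the normalizer of the diagonal torus in $SL_2$, and let $v_i\in\rr$ be
the standard vector of weight $i$. We show that
\[ M\longmapsto M/(v_2,\,v_0-\mu,\,v_{-2})M \]
is an equivalence from $\F$ to the category of finitely generated $H$-equivariant modules over
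$\C[x,y]/(xy)$, where $x=v_4$ and $y=v_{-4}$. Such a module is visibly a representation of a
quiver: the weight spaces give the vertices, $x$ and $y$ give the arrows, and $xy=yx=0$ gives
the relations. The classification of simple objects is obtained along the way.

The ideas behind this reduction are classical. Lemma~\ref{lem:fibre} is a case of the algebraic
version of Mackey's imprimitivity theorem, cf.~\cite{Mac49,CPS83}; we include a proof.
Proposition~\ref{prop:slice} is an explicit instance of Luna's description of a fibre of a
quotient map as a homogeneous bundle over its closed orbit, cf.~\cite{Lun73}. Here the bundle
map amounts to taking the semi-simple part of a symmetric $3\times3$ matrix, in the setting of
Kostant and Rallis \cite{KR71} for the pair $(\mathfrak{sl}_3,\mathfrak{so}_3)$. Indeed, $\LL$ is
the complexified Lie algebra of the Cartan motion group of $SL_3(\mathbb{R})$, and irreducible
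representations of Cartan motion groups were classified in \cite{CD81}. What we add is the
application of these ideas to $\F$. No result of the papers just mentioned is used in the proofs,
which need only textbook facts about algebraic groups and affine schemes.

Section~\ref{s2} contains the setup and the imprimitivity lemma. The theorem is proved in
Section~\ref{s3}. In the final Subsection~\ref{sub:generic}, which is not needed for the theorem,
the same matrix is used to confirm \cite[Conjecture~25]{MM21}.

\section{Notation and preliminaries}\label{s2}

\subsection{The groups $G$ and $H$}

Let $e,h,f$ be the standard basis of $\g$. Let $T$ be the diagonal torus of $G:=SL_2(\C)$, and put
\[ s:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad H:=N_G(T)=T\cup sT. \]
Modules over $G$ and $H$ are always rational, but may be infinite-dimensional. They are
semi-simple, as both groups are reductive. We realize $L(n)$ as the space of forms of degree $n$
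in $X$ and $Y$, with $e=X\partial_Y$, $f=Y\partial_X$, $sX=-Y$ and $sY=X$.

An $H$-module is a space $E=\bigoplus_{n\in\Z}E_n$, graded by weight, with an operator $s$ such
that $sE_n=E_{-n}$ and $s^2=(-1)^n$ on $E_n$. The simple $H$-modules are therefore the
two-dimensional modules $S_n$ with weights $\pm n$, for $n\geq1$, and the one-dimensional
modules $S_0^\pm$ of weight $0$ on which $s=\pm1$. Since $s(XY)^i=(-1)^i(XY)^i$, we have
\begin{equation}\label{eq:restriction}
L(n)|_H\cong S_n\oplus S_{n-2}\oplus\cdots,\quad\text{with last summand}\quad
\begin{cases}
S_1&\colon n\text{ odd},\\
S_0^+&\colon n\equiv0\pmod4,\\
S_0^-&\colon n\equiv2\pmod4.
\end{cases}
\end{equation}

Let $A$ be a commutative algebra on which $G$ acts rationally by automorphisms. An
\emph{$(A,G)$-module} is a $G$-module $M$ with an $A$-module structure such that
$g(am)=(ga)(gm)$. We use the same terminology for $H$.

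\subsection{$\g$-Harish-Chandra modules}

An $\LL$-module $M$ is a \emph{$\g$-Harish-Chandra module} if $\g$ acts on it locally finitely and
all multiplicities $[M:L(n)]:=\dim\Hom_\g(L(n),M)$ are finite. The $L(n)$ which occur are the
\emph{$\g$-types} of $M$.

The vectors $v_{4-2i}:=\binom4iX^{4-i}Y^i$, for $0\leq i\leq4$, form the basis of $\rr$ used in
\cite{MM21}. They satisfy
\[ [e,v_{-4}]=v_{-2},\quad[e,v_{-2}]=2v_0,\quad[e,v_0]=3v_2,\quad[e,v_2]=4v_4,\quad
sv_{\pm4}=v_{\mp4}. \]
A \emph{radical central character} is a homomorphism $\chi\colon\Sym(\rr)^\g\to\C$. It is recorded
as the pair $(\chi(C_2),\chi(C_3))$ of its values on the two classical generators
\begin{align*}
C_2&=v_0^2-3v_{-2}v_2+12v_{-4}v_4,\\
C_3&=v_0^3-\tfrac92v_{-2}v_0v_2+\tfrac{27}2v_{-2}^2v_4+\tfrac{27}2v_{-4}v_2^2-36v_{-4}v_0v_4
\end{align*}
of $\Sym(\rr)^\g$, cf.~\cite[Lecture~XVIII]{Hil93}. A module has this character if each $C_j$ acts
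on it as $\chi(C_j)$. Put
\[ A_\chi:=\Sym(\rr)/\big(C_2-\chi(C_2),\,C_3-\chi(C_3)\big). \]
A locally finite action of $\g$ integrates uniquely to $G$. Hence $\g$-locally finite
$\LL$-modules with radical central character $\chi$ are the same thing as $(A_\chi,G)$-modules.

\subsection{Imprimitivity}

Let $R:=\C[G/H]$ be the algebra of regular functions on $G$ which are invariant under right
translation by $H$. The group $G$ acts on $R$ by left translation. The functions vanishing at $1$
form an $H$-stable maximal ideal $\m$ of $R$.

\begin{lemma}\label{lem:fibre}
Let $R\to A$ be a $G$-equivariant homomorphism of commutative algebras, and put $B:=A/\m A$.
Then $\Phi M:=M/\m M$ is an equivalence from $(A,G)$-modules to $(B,H)$-modules, and
\begin{equation}\label{eq:mult}
\Hom_G(L(n),M)\cong\Hom_H(L(n),\Phi M).
\end{equation}
\end{lemma}

\begin{proof}
For an $H$-module $E$, let $\Psi E:=(\C[G]\otimes E)^H$ be the induced $G$-module. It consists of
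the regular maps $\varphi\colon G\to E$ with $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in H$. The
functor $\Psi$ is exact because $H$ is reductive. Frobenius reciprocity,
$\Hom_G(L(n),\Psi E)\cong\Hom_H(L(n),E)$, together with \eqref{eq:restriction}, shows that
$\Psi E\neq0$ whenever $E\neq0$.

Denote reduction modulo $\m$ by a bar. If $E$ is a $(B,H)$-module, then $\Psi E$ is an
$(A,G)$-module via $(a\varphi)(g):=\overline{g^{-1}a}\,\varphi(g)$. We have natural homomorphisms
\begin{align*}
\eta_M&\colon M\to\Psi\Phi M,&\eta_M(m)(g)&:=\overline{g^{-1}m},\\
\varepsilon_E&\colon\Phi\Psi E\to E,&\varepsilon_E(\overline\varphi)&:=\varphi(1),
\end{align*}
and $\Psi(\varepsilon_E)\circ\eta_{\Psi E}$ is the identity.

We claim that $\eta_M$ is bijective. This map depends only on the actions of $R$ and $G$, so we
may assume $A=R$. If $M=R\otimes U$ for a $G$-module $U$, then $\Phi M=U$ and
$\eta_M(r\otimes u)(g)=r(g)\,g^{-1}u$. In this case $\eta_M$ has an inverse: it sends $\varphi$ to
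the map $g\mapsto g\varphi(g)$, which is right $H$-invariant and so lies in $R\otimes U$.
An arbitrary $M$ is a quotient of $R\otimes M$, and hence has a presentation
$R\otimes U'\to R\otimes U\to M\to0$. As $\Psi\Phi$ is right exact, $\eta_M$ is bijective in general.

It follows that $\Psi(\varepsilon_E)$ is bijective. Thus $\Psi$ kills the kernel and the cokernel
of $\varepsilon_E$, and both must vanish. So $\Phi$ and $\Psi$ are mutually inverse equivalences,
and \eqref{eq:mult} is Frobenius reciprocity.
\end{proof}

\section{$\mathfrak{sl}_2$-Harish-Chandra modules for $\mathfrak{sl}_2\ltimes L(4)$}\label{s3}

Fix $\mu\in\C\setminus\{0\}$ and put $A:=A_{(\mu^2,\mu^3)}$. Let $\F$ be the category of finitely
generated $\g$-Harish-Chandra modules for $\LL$ with radical central character $(\mu^2,\mu^3)$.

\subsection{The radical as a matrix}

We write operators on $\g$ as matrices in the basis $e,h,f$, and take adjoints with respect to the
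trace form of $\g=\mathfrak{sl}_2$. Consider
\[ \Xi:=\begin{pmatrix}
v_0&-3v_{-2}&-6v_{-4}\\[2pt]
\frac32v_2&-2v_0&-\frac32v_{-2}\\[2pt]
-6v_4&3v_2&v_0
\end{pmatrix}\in\rr\otimes\End(\g). \]

\begin{lemma}\label{lem:matrix}
The element $\Xi$ is self-adjoint and $G$-invariant, and
\[ \det(t-\Xi)=t^3-3C_2\,t+2C_3. \]
In particular, $\tr\Xi=0$ and $\tr\Xi^2=6C_2$.
\end{lemma}

\begin{proof}
The Gram matrix $\Gamma$ of the trace form is antidiagonal with entries $1,2,1$, and $\Gamma\Xi$
is symmetric. Applying $e$ to each entry of $\Xi$ gives
\[ \begin{pmatrix}3v_2&-6v_0&-6v_{-2}\\6v_4&-6v_2&-3v_0\\0&12v_4&3v_2\end{pmatrix}
=-[\ad e,\Xi],\qquad\text{where}\quad
\ad e=\begin{pmatrix}0&-2&0\\0&0&1\\0&0&0\end{pmatrix}. \]
So $e$ kills the vector $\Xi$ of the finite-dimensional module $\rr\otimes\End(\g)$. This vector
has weight $0$, and is therefore invariant. The formula is obtained by expanding the determinant.
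\end{proof}

\subsection{Reduction to $\C[x,y]/(xy)$}

Consider the ideal $I:=(v_2,\,v_0-\mu,\,v_{-2})$ of $A$. Setting $v_{\pm2}=0$ and $v_0=\mu$ turns
$C_2-\mu^2$ into $12v_{-4}v_4$, and $C_3-\mu^3$ into $-36\mu v_{-4}v_4$. Hence
\[ B:=A/I=\C[x,y]/(xy),\qquad x:=v_4,\quad y:=v_{-4}. \]
The group $H$ acts on $B$: the elements $x$ and $y$ have weights $4$ and $-4$, and $s$ exchanges them.

\begin{proposition}\label{prop:slice}
There is a $G$-equivariant algebra homomorphism $R\to A$ such that $\m A=I$.
\end{proposition}

\begin{proof}
We first find equations for $G/H$. Let $Z$ be the affine scheme of self-adjoint operators $q$ on
$\g$ satisfying $q^2=q$ and $\tr q=1$. Its points are the orthogonal projections onto
non-isotropic lines, that is, onto lines spanned by diagonalizable elements of $\g$. So they form
one $G$-orbit, that of the projection $p_0:=\operatorname{diag}(0,1,0)$ onto $\C h$, whose
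stabilizer is $H$. A tangent vector to $Z$ at $p_0$ is a self-adjoint operator $z$ with
$p_0z+zp_0=z$. It maps $\C h$ to $h^\perp$ and $h^\perp$ to $\C h$, so, being self-adjoint, it is
determined by $z(h)\in h^\perp$. The tangent space thus has dimension at most $2=\dim G/H$.
Therefore $Z$ is smooth, in particular reduced, and the orbit map identifies $G/H$ with $Z$.
This gives $R=\C[Z]$, with $\m$ generated by the entries of $q-p_0$.

Over $A$, the characteristic polynomial of $\Xi$ is $(t-\mu)^2(t+2\mu)$. Put
\[ p:=\frac{(\Xi-\mu)^2}{9\mu^2}\in A\otimes\End(\g). \]
The Cayley--Hamilton theorem says that
\begin{equation}\label{eq:CH}
(\Xi+2\mu)\,p=0.
\end{equation}
So $(\Xi-\mu)p=-3\mu p$, whence $p^2=p$. By Lemma~\ref{lem:matrix}, the matrix $p$ is self-adjoint
and $G$-invariant, and $\tr p=(6\mu^2+3\mu^2)/(9\mu^2)=1$. The substitution $q\mapsto p$ therefore
defines a $G$-equivariant homomorphism $R\to A$, and $\m A$ is generated by the entries of $p-p_0$.

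Modulo $\m A$, equation \eqref{eq:CH} says that the middle column of $\Xi+2\mu$ vanishes. Its
entries are $-3v_{-2}$, $2(\mu-v_0)$ and $3v_2$, so $I\subseteq\m A$. Conversely, modulo $I$ we have
\[ (\Xi-\mu)^2=\begin{pmatrix}0&0&-6y\\0&-3\mu&0\\-6x&0&0\end{pmatrix}^2=9\mu^2p_0, \]
because $xy=0$. So $\m A\subseteq I$.
\end{proof}

\begin{corollary}\label{cor:equivalence}
The functor $\Phi M=M/IM$ is an equivalence from $\F$ to the category of finitely generated
$(B,H)$-modules, and $[M:L(n)]=\dim\Hom_H(L(n),\Phi M)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:fibre} to the homomorphism of Proposition~\ref{prop:slice}. A module is
finitely generated if and only if it is not the sum of a directed family of proper submodules, so
the equivalence respects finite generation. The weight spaces of $B$ have dimension at most one,
so those of a finitely generated $(B,H)$-module are finite-dimensional. By \eqref{eq:mult}, every
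finitely generated $(A,G)$-module thus has finite multiplicities, and belongs to $\F$.
\end{proof}

\subsection{Simple $\g$-Harish-Chandra modules}

View the simple $H$-modules as $(B,H)$-modules on which $x=y=0$. Define $V'(0)$, $V'(2)$ and
$V(n)$, for $n\geq1$, to be the objects of $\F$ corresponding to $S_0^+$, $S_0^-$ and $S_n$,
respectively. By the next proposition, this agrees with the notation of \cite{MM20,MM21}, where
the simple modules are labeled by their $\g$-types.

\begin{proposition}\label{prop:simples}
Every simple object of $\F$ is isomorphic to exactly one of these modules. Their $\g$-types, each
of multiplicity one, are as follows:
\begin{align*}
V'(0)&\colon\ L(0),\,L(4),\,L(8),\,\dots,\\
V'(2)&\colon\ L(2),\,L(6),\,L(10),\,\dots,\\
V(n)&\colon\ L(n),\,L(n+2),\,L(n+4),\,\dots.
\end{align*}
\end{proposition}

\begin{proof}
Let $E$ be a simple $(B,H)$-module. Its submodule $xE+yE$ is either $0$ or $E$. In the second
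case $xE=x(xE)$. But $xE$ is finitely generated over $B$ and killed by $y$, so its weights are
bounded below. This forces $xE=0$, and then $yE=s(xE)=0$, a contradiction. Hence $x=y=0$ on $E$,
and $E$ is a simple $H$-module. The $\g$-types are given by Corollary~\ref{cor:equivalence}
and \eqref{eq:restriction}.
\end{proof}

\subsection{The quiver of $\F$}

We compose arrows from right to left, like maps. A \emph{$2$-cycle} is a path which goes from a
vertex to a different vertex and straight back. We can now prove \cite[Theorem~24]{MM21}.

\begin{theorem}\label{thm:quiver}
The category $\F$ is the direct sum of three blocks. Their Gabriel quivers and relations are
listed below, and each block is equivalent to the category of finitely generated representations
of its quiver with relations.
\begin{enumerate}[\rm(I)]
\item The quiver
\[\begin{tikzcd}[column sep=1.8em]
\cdots\arrow[r,shift left]
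&V(7)\arrow[l,shift left]\arrow[r,shift left]
&V(3)\arrow[l,shift left]\arrow[r,shift left]
&V(1)\arrow[l,shift left]\arrow[r,shift left]
&V(5)\arrow[l,shift left]\arrow[r,shift left]
&V(9)\arrow[l,shift left]\arrow[r,shift left]
&\cdots\arrow[l,shift left]
\end{tikzcd}\]
in which every $2$-cycle is zero.

\item The quiver
\[\begin{tikzcd}
V(2)\arrow[loop left,"\ell"]\arrow[r,shift left]
&V(6)\arrow[l,shift left]\arrow[r,shift left]
&V(10)\arrow[l,shift left]\arrow[r,shift left]
&\cdots\arrow[l,shift left]
\end{tikzcd}\]
in which every $2$-cycle is zero and $\ell^2=0$.

\item The quiver
\[\begin{tikzcd}
V'(0)\arrow[rd,shift left,"a"]\\
&V(4)\arrow[lu,shift left,"b"]\arrow[ld,shift left,"d"]\arrow[r,shift left]
&V(8)\arrow[l,shift left]\arrow[r,shift left]
&V(12)\arrow[l,shift left]\arrow[r,shift left]
&\cdots\arrow[l,shift left]\\
V'(2)\arrow[ru,shift left,"c"]
\end{tikzcd}\]
in which every $2$-cycle other than $ab$ and $cd$ is zero, $ab=cd$, $da=0$ and $bc=0$.
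\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:equivalence}, we may work with $(B,H)$-modules. Such a module is an
$H$-module $E=\bigoplus_nE_n$ with operators $x$ and $y$, of degrees $4$ and $-4$, such that
\[ xy=yx=0,\qquad sx=ys,\qquad sy=xs. \]
It is functorially the direct sum of three submodules, whose weights are odd, congruent to $2$
modulo $4$, and divisible by $4$, respectively. We treat these three kinds of modules in turn.

\emph{Odd weights.} The subspace $E':=\bigoplus_{n\equiv1\,(\mathrm{mod}\,4)}E_n$ is stable under
$x$ and $y$, and $E=E'\oplus sE'$. Conversely, any such graded space $E'$ with operators
satisfying $xy=yx=0$ extends uniquely to a module $E'\oplus sE'$, by the rules $x(su)=s(yu)$,
$y(su)=s(xu)$ and $s(su)=-u$. Place $E_n$ at the vertex $V(|n|)$, for
$n=\dots,-7,-3,1,5,9,\dots$. Let $x$ act along the arrows pointing right, and $y$ along those
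pointing left. The equations $xy=yx=0$ are exactly the relations in (I).

\emph{Even weights.} Now $s^2=1$, and $s$ identifies $E_{-n}$ with $E_n$ for $n>0$. The conditions
$sx=ys$ and $sy=xs$ say precisely that, for every $n$, the maps $x|_{E_n}$ and $y|_{E_{-n}}$
determine each other by conjugation with $s$. The relation $yx|_{E_n}=0$ is then equivalent to
$xy|_{E_{-n}}=0$. Keeping one member of each pair, we see that a module amounts to spaces $E_n$
for $n\geq0$, an involution $s$ of $E_0$, and maps
\[ x|_{E_n}\quad(n\geq0),\qquad y|_{E_n}\quad(n>0), \]
subject only to
\begin{equation}\label{eq:relations}
yx|_{E_n}=0\quad(n\geq0),\qquad xy|_{E_n}=0\quad(n>0).
\end{equation}
For $n>0$, place $E_n$ at the vertex $V(n)$.

Suppose that the weights are congruent to $2$ modulo $4$. The only one of our maps with a target
of negative weight is $y\colon E_2\to E_{-2}$. We record it as the endomorphism $\ell:=sy$ of
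$E_2$. Then $\ell^2=(sys)y=xy|_{E_2}$, so \eqref{eq:relations} is the list of relations in (II).

Suppose that the weights are divisible by $4$. The involution amounts to a decomposition
$E_0=E_0^+\oplus E_0^-$ into eigenspaces. Place $E_0^+$ at $V'(0)$ and $E_0^-$ at $V'(2)$, and write
\[ x|_{E_0}=\begin{pmatrix}a&c\end{pmatrix},\qquad y|_{E_4}=\begin{pmatrix}b\\-d\end{pmatrix}. \]
Then
\[ xy|_{E_4}=ab-cd,\qquad yx|_{E_0}=\begin{pmatrix}ba&bc\\-da&-dc\end{pmatrix}, \]
so \eqref{eq:relations} is the list of relations in (III).

In each case a morphism of quiver representations extends uniquely, by $s$-equivariance, to a
morphism of modules. We have thus obtained three equivalences of categories. As in
Corollary~\ref{cor:equivalence}, they respect finite generation.

By Proposition~\ref{prop:simples}, each simple object $V$ of $\F$ corresponds to the
one-dimensional representation at the vertex labeled $V$, with all arrows acting as zero. In an
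extension of two such representations every path of length two acts as zero, so the relations
impose no condition. Hence $\dim\Ext^1_\F(V,W)$ is the number of arrows from $V$ to $W$, and our
quivers are the Gabriel quivers. Finally, each quiver is connected and every non-zero object of
$\F$ has a simple quotient, so none of the three summands decomposes further.
\end{proof}

\begin{remark}
The radical filtrations of projective modules found in \cite{MM21} can also be read off. The
radical of a finitely generated $(B,H)$-module $E$ is $xE+yE$, and the projective cover of a
simple module $S$ is $B\otimes S$. For $k\geq1$, its $k$-th radical layer is
$(\C x^k\oplus\C y^k)\otimes S$. So this layer is $V(4k)$ for the projective covers of $V'(0)$
and $V'(2)$. For that of $V(n)$ it is $V(n+4k)\oplus V(|n-4k|)$, where $V(0)$ stands for
$V'(0)\oplus V'(2)$.
\end{remark}

\subsection{Generic radical central characters}\label{sub:generic}

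The $\LL$-module $A_\chi$ is the universal module denoted by $Q(0,\chi)$ in \cite{MM21}. The
following statement is \cite[Conjecture~25]{MM21}. The geometry in its proof is again a special
case of that in \cite{KR71}.

\begin{proposition}
If $\chi$ is not of the form $(\nu^2,\nu^3)$ with $\nu\in\C$, then $A_\chi$ is a simple $\LL$-module.
\end{proposition}

\begin{proof}
Evaluation of the entries of $\Xi$ identifies $\rr^*$ with the space of traceless self-adjoint
operators on $\g$. The points of $\Spec A_\chi$ are the operators $\xi$ with characteristic
polynomial $t^3-3\chi(C_2)t+2\chi(C_3)$. This polynomial has distinct roots, since a multiple root
$\nu$ would give $\chi=(\nu^2,\nu^3)$. Each such $\xi$ therefore has an orthonormal eigenbasis.
As $G$ maps onto $SO(\g)$, these operators form one $G$-orbit.

The scheme $\Spec A_\chi$ is cut out by fixing $\tr\xi^2$ and $\tr\xi^3$. The differentials of
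these two functions are independent at each of its points, because $1,\xi,\xi^2$ are linearly
independent. Hence $A_\chi$ is reduced. A submodule of $A_\chi$ is a $G$-stable ideal, so its zero
set is empty or the whole orbit. By the Nullstellensatz, it equals $A_\chi$ or $0$.
\end{proof}

\begin{thebibliography}{9999999}

\bibitem[CD81]{CD81}
C.~Champetier and P.~Delorme.
\newblock Sur les repr\'esentations des groupes de d\'eplacements de Cartan.
\newblock {\em J. Funct. Anal.}, 43:258--279, 1981.

\bibitem[CPS83]{CPS83}
E.~Cline, B.~Parshall, and L.~Scott.
\newblock A Mackey imprimitivity theory for algebraic groups.
\newblock {\em Math. Z.}, 182:447--471, 1983.

\bibitem[Hil93]{Hil93}
D.~Hilbert.
\newblock {\em Theory of algebraic invariants}.
\newblock Cambridge University Press, Cambridge, 1993.

\bibitem[KR71]{KR71}
B.~Kostant and S.~Rallis.
\newblock Orbits and representations associated with symmetric spaces.
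\newblock {\em Amer. J. Math.}, 93:753--809, 1971.

\bibitem[Lun73]{Lun73}
D.~Luna.
\newblock Slices \'etales.
\newblock {\em Bull. Soc. Math. France, M\'em.}, 33:81--105, 1973.

\bibitem[Mac49]{Mac49}
G.~W. Mackey.
\newblock Imprimitivity for representations of locally compact groups I.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 35:537--545, 1949.

\bibitem[MM20]{MM20}
V.~Mazorchuk and R.~Mr{\dj}en.
\newblock Lie algebra modules which are locally finite over the semi-simple part.
\newblock arXiv:2001.02967, 2020.

\bibitem[MM21]{MM21}
V.~Mazorchuk and R.~Mr{\dj}en.
\newblock $\mathfrak{sl}_2$-Harish-Chandra modules for $\mathfrak{sl}_2\ltimes L(4)$.
\newblock arXiv:2107.07323, 2021.

\end{thebibliography}
\end{document}
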